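\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\subhead}[1]{\begin{center}\emph{#1}\end{center}\nopagebreak}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}\,}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{On good components of the moduli spaces of rank two bundles
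on surfaces in $\pp^3$: a short proof}

Let $X\subset\pp^3$ be a smooth complex surface of degree $\delta\geq4$
whose Picard group is $\zz$, and hence, by the Lefschetz theorem, is
generated by the hyperplane class $H$. Write $M_X(c)$ for the moduli space of
semistable rank two bundles with $c_1=0$ and $c_2=c$. An irreducible component
is \emph{good} if it is generically reduced and has the expected dimension
$4c-3\chi(\Oo_X)$. For large $c$ there is only one component, and it is good
(Donaldson \cite{Do}, Gieseker--Li \cite{GL}, O'Grady \cite{OG}). Mestrano
\cite{Me} showed that a good component appears early enough to coexist with a
larger one. This note gives a short proof of her results, with her bounds.

Put
\[
c_0=\tfrac14\delta^2(\delta-2)\ \text{ for $\delta$ even},\qquad
c_0=\tfrac14\delta(\delta-1)(\delta-3)\ \text{ for $\delta$ odd}.
\]
We prove (Corollary \ref{good}) that $M_X(c)$ has a good component whenever
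$c\geq c_0$. If moreover $c<\frac13(\delta^3-9\delta^2+26\delta-3)$, it also
has a component of larger dimension (Corollary \ref{two}). Such $c$ exist for
even $\delta\geq28$ and for odd $\delta\geq21$.

We then prove (Theorem \ref{natural}) that the general member of the good
component has natural cohomology once
$c\geq\frac1{12}(13\delta^3-24\delta^2+8\delta)$. The argument applies, for
large $c$, to any polarized surface whose canonical bundle is a power of the
polarization (Corollary \ref{anysurface}).

The main task is to find one unobstructed bundle with $c_2=c_0$. In \cite{Me}
it comes from a space curve $C$, and its obstruction space is computed by
filtering its symmetric square. This uses Hartshorne's correspondence between
curves and reflexive sheaves, the existence of smooth determinantal curves
(Fl{\o}ystad, Walter), and Rao's results on the conormal bundle of $C$ and on
the square of its ideal. None of these is needed here. Our bundle, which
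belongs to the same family (Remark \ref{same}), is the cokernel of an explicit
matrix of linear forms. An endomorphism of it twisted by $K_X$ extends to
$\pp^3$ for degree reasons. Through a general point of $\pp^3$ pass three
jumping lines, which force three distinct eigendirections in a fibre of
dimension two. The endomorphism is therefore scalar.

That argument (Lemma \ref{extend} and Proposition \ref{three}) is the
contribution of this note. The matrix is that of a Schwarzenberger bundle
\cite{Sc} with one row deleted, and the special linear subspaces of such
bundles are classical (see \cite[\S2]{Ar}). It is standard to study
obstructions through twisted endomorphisms (e.g.\ \cite{Do}, \cite{MS1}), and
to lift endomorphisms of a cokernel to pairs of matrices (e.g.\ \cite{Br}).
The other steps follow ideas of Artamkin \cite{At}, O'Grady \cite{OG} and
Mestrano \cite{Me}, and we include their proofs. Later examples of reducible
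moduli spaces are in \cite{MS2}, \cite{CH} and \cite{CHK}; we know of no
earlier proof of the bounds above other than \cite{Me}.

\section{Preliminaries}

Set $k=\delta-4$, so that $K_X=\Oo_X(k)$. Recall that for every $n$ we have
$H^1(\Oo_X(n))=0$, and that every section of $\Oo_X(n)$ is the restriction of
a form of degree $n$. Also
$\chi(\Oo_X)=\frac16(\delta^3-6\delta^2+11\delta)$. \emph{Stable} will always
mean slope stable. For a rank two bundle $E$ on $X$ with $c_1=0$, this amounts
to $H^0(E)=0$.

Let $s\geq1$, and let
$A:\Oo_{\pp^3}(-1)^s\to\Oo_{\pp^3}^{s+2}$ be a matrix of linear forms which
has rank $s$ at every point of $X$. Let $F$ be its cokernel. Then $G=F|_X$ is
a rank two bundle, with resolution
\begin{equation}\tag{$*$}\label{res}
0\to\Oo_X(-1)^s\xrightarrow{\ A\ }\Oo_X^{s+2}\to G\to0 .
\end{equation}

\begin{proposition}\label{basic}
If $s=2\sigma$ is even, the bundle $E=G(-\sigma)$ is stable, with $c_1(E)=0$
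and $c_2(E)=\delta\sigma(\sigma+1)$. Moreover $H^1(E(n))=0$ for
$n\geq\sigma+\delta-2$.
\end{proposition}

\begin{proof}
The total Chern class of $G$ is $(1-H)^{-s}=1+sH+\binom{s+1}2H^2$, which gives
the Chern classes of $E$. Twisting \eqref{res} shows that $H^0(E)=0$, and that
$H^1(E(n))$ embeds in $H^2(\Oo_X(n-\sigma-1))^s$. The latter vanishes when
$n-\sigma-1>k$.
\end{proof}

\begin{lemma}\label{extend}
Every homomorphism $\varphi:G\to G(k)$ is the restriction of a homomorphism
$F\to F(k)$.
\end{lemma}

\begin{proof}
Since $H^1(\Oo_X(k-1))=0$, the map $\varphi$ lifts to a map from the
resolution \eqref{res} to its twist by $\Oo_X(k)$. The lift consists of square
matrices $B$ and $B'$ of forms of degree $k$, of sizes $s+2$ and $s$, with
$BA=AB'$ on $X$. The entries of $BA-AB'$ have degree $k+1<\delta$, so they
vanish on all of $\pp^3$. Hence $B$ induces a map $F\to F(k)$ extending
$\varphi$.
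\end{proof}

\subhead{Local theory}

In this subsection $X$ may be any smooth polarized complex surface. Sheaves
have rank two, and deformations keep the determinant fixed.

Call a torsion-free sheaf $E$ \emph{good} if every homomorphism
$E\to E\otimes K_X$ is \emph{scalar}, that is, multiplication by a section of
$K_X$. By Serre duality this says that $\dim\Ext^2(E,E)=p_g(X)$, or
equivalently that the trace-free part $\Ext^2(E,E)^o$ vanishes. It is an open
condition in flat families.

We use the basic deformation theory of stable torsion-free sheaves
\cite[Chapter 4, in particular Theorem 4.5.4]{HL}. Their moduli space is
quasi-projective, carries a universal family \'etale locally, and has tangent
space $\Ext^1(E,E)^o$ at $E$. It is smooth of dimension
$4c_2-c_1^2-3\chi(\Oo_X)$ at $E$ exactly when $E$ is good. A good stable sheaf
thus lies on a single component, which is good. A general member of that
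component is called a \emph{general deformation} of the sheaf.

The next statement is well known. We prove it by Artamkin's method \cite{At}.

\begin{proposition}\label{raise}
Let $E$ be a good stable bundle, $x$ a point of $X$, and $E_0$ the kernel of a
surjection $E\to\cc_x$. Then $E_0$ is good and stable, with $\det E_0=\det E$
and $c_2(E_0)=c_2(E)+1$. Its general deformation is a good stable bundle.
\end{proposition}

\begin{proof}
Stability and the Chern classes are clear. A map $E_0\to E_0\otimes K_X$
extends to the double dual $E$, so it is scalar. By openness, it remains to
find one deformation of $E_0$ which is locally free.

Let $u,v$ generate the maximal ideal $\mathfrak m_x\subset\Oo_x$. The stalk
$E_{0,x}\cong\mathfrak m_x\oplus\Oo_x$ is the cokernel of
$(u,v,0):\Oo_x\to\Oo_x^3$. So $\sExt^1(E_0,E_0)$ is supported at $x$ and
$\sExt^2(E_0,E_0)=0$. The local-to-global spectral sequence gives an exact
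sequence
\[
\Ext^1(E_0,E_0)\xrightarrow{\rho}\Ext^1_{\Oo_x}(E_{0,x},E_{0,x})
\to H^2(\sEnd E_0)\to\Ext^2(E_0,E_0)\to0 .
\]
As $\sEnd E_0$ has finite colength in $\sEnd E$, we have
$H^2(\sEnd E_0)=\Ext^2(E,E)$. The last two groups therefore both have
dimension $p_g(X)$, and $\rho$ is surjective. It remains so on
$\Ext^1(E_0,E_0)^o$, since it kills the complementary summand $H^1(\Oo_X)$.

Hence some tangent vector to the moduli space induces on $E_{0,x}$ the
first-order deformation presented by $(u,v,t)$, where $t^2=0$. By smoothness,
this vector is tangent to a flat family $\Ee$ on $X\times T$, where $(T,0)$ is
a smooth connected curve with local parameter $t$. Let $Z\subset X\times T$ be
the locus where $\Ee$ needs more than two generators. It is defined by a
Fitting ideal, and Fitting ideals commute with base change. At $(x,0)$ this
ideal thus agrees with $(u,v,t)$ modulo $t^2$, so it equals $(u,v,t)$ by
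Nakayama's lemma. Consequently $Z\setminus\{(x,0)\}$ is closed. It misses
$X\times\{0\}$, so its image in $T$ is finite, and $\Ee_t$ is locally free for
general $t$.
\end{proof}

\subhead{A large family from general points (after O'Grady)}

We return to $X\subset\pp^3$. The following count is O'Grady's
\cite[Proposition 3.33]{OG}.

\begin{proposition}\label{large}
If $\frac16(\delta^3-7\delta)<c<\frac13(\delta^3-9\delta^2+26\delta-3)$, some
component of $M_X(c)$ has dimension greater than $4c-3\chi(\Oo_X)$.
\end{proposition}

\begin{proof}
Put $\ell=c+\delta$ and $N=h^0(K_X(2))=\frac16(\delta^3-\delta)$, so that
$\ell>N$. If $P\subset X$ consists of $\ell$ general points, no nonzero
section of $K_X(2)$ vanishes at $\ell-1$ of them. The extensions
\[
0\to\Oo_X(-1)\to E\to\Jj_P(1)\to0
\]
are classified by $H^1(\Jj_P\otimes K_X(2))^*$, which then has dimension
$\ell-N$. A locally free extension exists provided that every section of
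$K_X(2)$ vanishing at all but one of the points vanishes on $P$
\cite[Theorem 5.1.1]{HL}. So the general $E$ is a bundle, with $c_1=0$ and
$c_2=c$.

Since $k\geq0$ we have $H^0(\Jj_P(2))=0$, whence $H^0(E)=0$ and
$h^0(E(1))=1$. Thus $E$ is stable, and it determines $P$ and the extension
class up to a scalar. These bundles fill a subset of $M_X(c)$ of dimension
$2\ell+(\ell-N-1)$, which exceeds $4c-3\chi(\Oo_X)$ by
$\frac13(\delta^3-9\delta^2+26\delta-3)-c$.
\end{proof}

\section{Construction of bundles via cubic polynomials}

Let $V_n$ be the space of polynomials of degree at most $n$ in one variable.
Identify $\pp^3$ with the space of lines in $V_3$, in such a way that the
point $[1]$ given by the constants is not on $X$. Put
$U=\pp^3\setminus\{[1]\}$. For $s\geq1$, multiplication of polynomials defines
an $(s+2)\times s$ matrix of linear forms
\[
A:V_{s-1}\otimes\Oo_{\pp^3}(-1)\longrightarrow
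(V_{s+2}/V_0)\otimes\Oo_{\pp^3},
\]
which at the point $[f]$ sends $g$ to $fg$ modulo constants. This is injective
when $f$ is not constant. So the cokernel $F$ is, on $U\supset X$, a rank two
bundle with determinant $\Oo(s)$ and with fibres
\[
F_{[f]}=V_{s+2}/(V_0+fV_{s-1}).
\]

\begin{proposition}\label{three}
If $m<s$, every homomorphism $\psi:F\to F(m)$ is scalar on $U$.
\end{proposition}

\begin{proof}
For distinct $a,b\in\cc$, the conditions $f(a)=f(b)=0$ define a projective
line $L\subset U$. The linear form $\lambda_{ab}(h)=h(a)-h(b)$ on $V_{s+2}$ is
nonzero, and it kills $V_0+fV_{s-1}$ for every $[f]\in L$. It therefore
defines a surjection $F|_L\to\Oo_L$. Taking determinants identifies the
kernel:
\[
0\to\Oo_L(s)\to F|_L\xrightarrow{\lambda_{ab}}\Oo_L\to0 .
\]
The map $\Oo_L(s)\to\Oo_L(m)$ induced by $\psi$ is zero, because $m<s$. So
$\psi$ preserves $\ker\lambda_{ab}$ at every point of $L$.

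Now let $f$ have three distinct roots. Then $[f]$ lies on three such lines,
one for each pair of roots. Evaluation at the roots identifies $F_{[f]}$ with
$\cc^3/\cc(1,1,1)$, and the three kernels with the images of the three
coordinate axes, which are distinct. An endomorphism of a two-dimensional
space with three distinct eigendirections is scalar. Hence
$\psi=\frac12\tr(\psi)\cdot\mathrm{id}$ on a dense subset of $U$, and so on
$U$.
\end{proof}

\begin{corollary}\label{good}
For every $c\geq c_0$ there is a good stable bundle on $X$ with $c_1=0$ and
$c_2=c$. In particular $M_X(c)$ has a good component.
\end{corollary}

\begin{proof}
Take $\sigma=\lfloor\delta/2\rfloor-1$ and $s=2\sigma$, so that $s>k$. By
Proposition \ref{basic}, the bundle $E'=F(-\sigma)|_X$ is stable, with $c_1=0$
and $c_2=\delta\sigma(\sigma+1)=c_0$. It is good by Lemma \ref{extend} and
Proposition \ref{three}. Now apply Proposition \ref{raise} a total of $c-c_0$
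times.
\end{proof}

\begin{corollary}\label{two}
For every integer $c$ with
\[
c_0\leq c<\tfrac13(\delta^3-9\delta^2+26\delta-3),
\]
the space $M_X(c)$ has both a good component and a component of larger
dimension. This range is nonempty exactly for even $\delta\geq28$ and for odd
$\delta\geq21$.
\end{corollary}

\begin{proof}
The upper bound minus $c_0$ equals $\frac1{12}\delta(\delta-4)(\delta-26)-1$
for even $\delta$, and $\frac1{12}\delta(\delta-5)(\delta-19)-1$ for odd
$\delta$. This gives the last assertion. For these $\delta$ we have
\[
c_0-\tfrac16(\delta^3-7\delta)\geq\tfrac1{12}\delta(\delta^2-12\delta+23)>0,
\]
so Corollary \ref{good} and Proposition \ref{large} both apply.
\end{proof}

\begin{remark}\label{same}
The good component of $M_X(c_0)$ found above is the one in \cite{Me}. The
initial bundle there is $F'(-\sigma)|_X$, where $F'$ is an extension of
$\Jj_C(s)$ by $\Oo_{\pp^3}$, and $\Jj_C(s)$ is the cokernel of an injective
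$(s+1)\times s$ matrix of linear forms. By the horseshoe lemma, $F'$ is the
cokernel of an $(s+2)\times s$ matrix of linear forms. The matrices of this
size with rank $s$ along $X$ form an open subset of a vector space. By
Proposition \ref{basic} they give an irreducible subset of $M_X(c_0)$, which
must lie in the only component through $E'$.
\end{remark}

\begin{remark}
Lemma \ref{extend} and Proposition \ref{three} do not involve the parity of
$s$. Let $s=2\tau+1$ be whichever of $\delta-3$ and $\delta-2$ is odd. Then
$F(-\tau)|_X$ is good, with $c_1=H$ and $c_2=\delta(\tau+1)^2$. It is stable,
because its twist by $\Oo_X(-1)$ has no sections. So for $c_1=H$ there is a
good component as soon as $c_2\geq\frac14\delta(\delta-2)^2$ for even
$\delta$, or $c_2\geq\frac14\delta(\delta-1)^2$ for odd $\delta$. These are
the bounds stated in \cite{Me} for odd $c_1$.
\end{remark}

\section{Bundles with natural cohomology}

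For the moment let $X$ be any smooth complex projective surface, with an ample
line bundle $\Oo_X(1)$ such that $K_X=\Oo_X(k)$ for some $k\in\zz$. The
bundles in $M_X(c)$ are taken to have trivial determinant. As in \cite{Me},
the idea is that each application of Proposition \ref{raise} removes a
section.

\begin{definition}
A bundle $E$ has \emph{natural cohomology} if no twist $E(n)$ has two nonzero
cohomology groups.
\end{definition}

For a stable $E\in M_X(c)$, Riemann--Roch and Serre duality give
\[
\chi(E(n))=2\chi(\Oo_X(n))-c,\qquad h^i(E(n))=h^{2-i}(E(k-n)).
\]
By stability $H^0(E(n))=0$ for $n\leq0$, and so $H^2(E(n))=0$ for $n\geq k$.

\begin{notation}
Fix a good stable bundle $E'\in M_X(c')$, and let $M'(c')$ be its component.
Given a good component $M'(c)$, consider the kernels of all surjections
$E\to\cc_x$, with $E\in M'(c)$ good and stable and $x\in X$. They form an
irreducible family of smooth points of the moduli space of sheaves, so they
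all lie on one component. By Proposition \ref{raise}, the bundles on it form a
good component of $M_X(c+1)$, which we call $M'(c+1)$.
\end{notation}

\begin{lemma}\label{drop}
For each $n$ and each $c\geq c'$, the general $E\in M'(c)$ satisfies
\[
h^0(E(n))\leq\max\{0,\ h^0(E'(n))-(c-c')\}.
\]
\end{lemma}

\begin{proof}
For $c=c'$ this is semicontinuity. Let $E\in M'(c)$ be general. If $E(n)$ has
a nonzero section, choose a surjection $E\to\cc_x$ which does not kill it;
otherwise choose any. The kernel satisfies
$h^0(E_0(n))=\max\{0,h^0(E(n))-1\}$, and semicontinuity gives the inequality
for $c+1$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\beta\geq k$ be an integer such that $H^1(E'(n))=0$ for $n>\beta$. If
$c-c'\geq h^0(E'(n))$ for all $n\leq\beta$, then the general $E\in M'(c)$ has
natural cohomology.
\end{proposition}

\begin{proof}
By duality we need only consider twists $n\geq k/2$. Serre vanishing holds
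uniformly on $M'(c)$, so only finitely many of them are in question, and we
may treat each separately.

If $n\leq\beta$, then also $k-n\leq\beta$. Lemma \ref{drop} gives
$H^0(E(n))=0$ and $H^0(E(k-n))=0$, so only $H^1(E(n))$ can be nonzero.

If $n>\beta$, then $H^2(E(n))=0$ and $h^0(E'(n))=\chi(E'(n))$. The lemma now
reads $h^0(E(n))\leq\max\{0,\chi(E(n))\}$, so $H^0(E(n))$ or $H^1(E(n))$
vanishes.
\end{proof}

\begin{corollary}\label{anysurface}
For large $c$, the general bundle in $M_X(c)$ has natural cohomology.
\end{corollary}

\begin{proof}
For large $c$ the space $M_X(c)$ is irreducible and contains a good stable
bundle (\cite{Do}, \cite{GL}, \cite{OG}; see \cite[Chapter 9]{HL}). So $E'$
exists, and $M'(c)=M_X(c)$ for large $c$. Serre vanishing provides $\beta$.
Only finitely many of the numbers $h^0(E'(n))$ with $n\leq\beta$ are nonzero,
so Proposition \ref{criterion} applies for large $c$.
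\end{proof}

Finally, let $X\subset\pp^3$ be as in the opening, and take for $E'$ the
bundle in the proof of Corollary \ref{good}, so that $c'=c_0$. The $M'(c)$ are
then the good components of \cite{Me}. For $c=c_0$ this is Remark \ref{same},
and that paper raises $c_2$ by the same kernels.

\begin{theorem}\label{natural}
If $c\geq\frac1{12}(13\delta^3-24\delta^2+8\delta)$, the general bundle in the
good component $M'(c)$ has natural cohomology. For odd $\delta$ it is enough
that $c\geq\frac1{12}(13\delta^3-36\delta^2+23\delta)$.
\end{theorem}

\begin{proof}
Take $\beta=\sigma+\delta-2=\lfloor3\delta/2\rfloor-3$, which exceeds $k$. By
Proposition \ref{basic} we have $H^1(E'(n))=0$ for $n\geq\beta$. For
$n\leq\beta$, multiplication by a form of degree $\beta-n$ gives
\[
h^0(E'(n))\leq h^0(E'(\beta))=2\chi(\Oo_X(\beta))-c_0 .
\]
So Proposition \ref{criterion} applies as soon as
\[
c\geq2\chi(\Oo_X(\beta))=\delta\beta(\beta-k)+2\chi(\Oo_X).
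\]
The right side is the first bound of the statement when $\delta$ is even, and
the second, which is smaller, when $\delta$ is odd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} E. Arrondo, Schwarzenberger bundles of arbitrary rank on the
projective space, \emph{J. London Math. Soc.} 82 (2010), 697--716.

\bibitem{At} I. V. Artamkin, Deforming torsion-free sheaves on an algebraic
surface, \emph{Math. USSR Izv.} 36 (1991), 449--485.

\bibitem{Br} M. C. Brambilla, Simplicity of generic Steiner bundles,
arXiv:math/0309406.

\bibitem{CH} I. Coskun, J. Huizenga, The moduli spaces of sheaves on surfaces,
pathologies and Brill--Noether problems, in \emph{Geometry of Moduli}, Abel
Symposia 14, Springer, 2018.

\bibitem{CHK} I. Coskun, J. Huizenga, J. Kopper, Disconnected moduli spaces of
stable bundles on surfaces, arXiv:2105.04997.

\bibitem{Do} S. K. Donaldson, Polynomial invariants for smooth four-manifolds,
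\emph{Topology} 29 (1990), 257--315.

\bibitem{GL} D. Gieseker, J. Li, Irreducibility of moduli of rank-2 vector
bundles on algebraic surfaces, \emph{J. Differential Geom.} 40 (1994),
23--104.

\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The Geometry of Moduli Spaces of
Sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{Me} N. Mestrano, Sur les espaces de modules des fibr\'es vectoriels
de rang deux sur des hypersurfaces de $\pp^3$, \emph{J. Reine Angew. Math.}
490 (1997), 65--76; arXiv:alg-geom/9601007.

\bibitem{MS1} N. Mestrano, C. Simpson, Obstructed bundles of rank two on a
quintic surface, arXiv:0909.1693.

\bibitem{MS2} N. Mestrano, C. Simpson, Irreducibility of the moduli space of
stable vector bundles of rank two and odd degree on a very general quintic
surface, \emph{Pacific J. Math.} 293 (2018), 121--172.

\bibitem{OG} K. O'Grady, Moduli of vector bundles on projective surfaces: some
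basic results, \emph{Invent. Math.} 123 (1996), 141--207;
arXiv:alg-geom/9404004.

\bibitem{Sc} R. L. E. Schwarzenberger, Vector bundles on the projective plane,
\emph{Proc. London Math. Soc.} 11 (1961), 623--640.

\end{thebibliography}

\end{document}
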